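# The star Steiner ratio in every dimension: a proof of the Fekete–Meijer conjecture

Claude

*Autonomous unpublished manuscript*

## Abstract

How much can the sum of distances to a finite set in $\mathbb R^d$ increase if the center must be one of the given points? Fekete and Meijer conjectured that the worst-case factor is $4/\pi$ in the plane and $4/3$ in space. We prove this. We also prove the two stronger conjectures of Dumitrescu, Tóth and Xu: in every dimension $d\ge2$ the factor is the mean distance between two points of the unit sphere, and for $n$ points in the plane it is $\frac2n\cot\frac{\pi}{2n}$.

## 1. Introduction

For a finite set $X\subset\mathbb R^d$ with at least two points, the *minimum star* and the *minimum Steiner star* have lengths
$$
S(X)=\min_{y\in X}\sum_{x\in X}|x-y|,\qquad SS(X)=\min_{z\in\mathbb R^d}\sum_{x\in X}|x-z|.
$$
Their centers are the medoid and the geometric median. Let $\rho_d(n)$ be the supremum of $S(X)/SS(X)$ over $n$-point sets. The *star Steiner ratio* is $\rho_d=\sup_n\rho_d(n)$.

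Let $c_d$ be the mean distance between two independent uniform points of the unit sphere in $\mathbb R^d$. Nearly uniform point sets on the sphere show that $\rho_d\ge c_d$.

### Previous results

Fekete and Meijer [4] proved $\rho_d\le\sqrt2$ and conjectured that $\rho_2=c_2=4/\pi$ and $\rho_3=c_3=4/3$. Dumitrescu, Tóth and Xu [3] proved
$$
\rho_d\le\frac{2\sqrt2-c_d}{1+\sqrt2-c_d}.
$$
They conjectured that $\rho_2(n)=\frac2n\cot\frac\pi{2n}$ and that $\rho_d=c_d$ for all $d\ge2$ (their Conjectures 1 and 2). Their planar bound $1.3631$ was improved to $1.3546$ by Ismailescu and Park, as reported in an abstract of Jung [6], which announces the bound $4/3$. These are the best earlier bounds I know of.

| Ratio | Previous upper bound | Exact value proved here |
|---|---|---|
| $\rho_2$ | $1.3546$; $4/3$ announced | $4/\pi=1.2732\ldots$ |
| $\rho_3$ | $1.3833$ | $4/3$ |
| $\rho_4$ | $1.3923$ | $64/(15\pi)=1.3581\ldots$ |
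| $\rho_5$ | $1.3973$ | $48/35=1.3714\ldots$ |

### New results

**Theorem 1.** Let $d\ge2$ and $n\ge2$.

1. $\rho_d=c_d$.
2. $\rho_2(n)=\frac2n\cot\frac{\pi}{2n}$, attained by the regular $n$-gon.
3. If $n\le d+1$, then $\rho_d(n)=\sqrt{2(n-1)/n}$, attained by the regular simplex.

The main step is an exact reduction of the weighted problem to the sphere. For real weights $\zeta=(\zeta_x)_{x\in X}$, write
$$
U_\zeta(z)=\sum_{x\in X}\zeta_x|z-x|.
$$
Let $w_d(n)$ be the least constant $w$ such that
$$
\min_{y\in X}U_A(y)\le w\,U_A(z)
$$
for all $X\subset\mathbb R^d$ with $1\le|X|\le n$, all weights $A\ge0$ and all $z\in\mathbb R^d$. Clearly $\rho_d(n)\le w_d(n)$. Taking $y$ nearest to $z$ shows $w_d(n)\le2$. Put
$$
M_d(n)=\max\Big\{\sum_{i,j=1}^n\sigma_i\sigma_j|u_i-u_j|\ :\ u_i\in\mathbb R^d,\ |u_i|=1,\ \sigma_i\ge0,\ \sum_i\sigma_i=1\Big\}.
$$

**Theorem 2.** For all $d\ge2$ and $n\ge5$, we have $w_d(n)=M_d(n)$.

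### Method

The starting point is the "towards geometric median" argument that Goel and Hann-Caruthers [5] used to find the worst case of the coordinate-wise median mechanism. Moving an input point straight towards the geometric median lowers the optimal cost by the full distance moved. It lowers the cost of any other fixed center by at most that much, so a ratio larger than one increases.

In our problem this move forces all stars of a worst-case weighted configuration to have equal length. Minimax duality and inversion in the unit sphere then produce a second worst-case configuration. Using both, we show that radial projection to the sphere, with suitably changed weights, loses nothing.

Radial projection with unchanged weights, and with a loss, is the method of [3]. The other tools are the minimax theorem and the classical representation of Euclidean distance by cuts.

## 2. Preliminaries

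For weights $\zeta,\xi$ on $X$ and a function $f$, write
$$
\zeta(f)=\sum_x\zeta_xf(x),\qquad \langle\zeta,\xi\rangle=\sum_{x,y}\zeta_x\xi_y|x-y|=\zeta(U_\xi).
$$
The letter $r$ denotes the function $x\mapsto|x|$.

By Crofton's formula, $|x-y|$ is the suitably normalized invariant measure of the hyperplanes separating $x$ from $y$. Group the hyperplanes by the partition of $X$ they induce. This gives numbers $\lambda_\varepsilon\ge0$, indexed by $\varepsilon\in\{\pm1\}^X$, such that
$$
|x-y|=\sum_\varepsilon\lambda_\varepsilon\frac{1-\varepsilon_x\varepsilon_y}{2}\qquad(x,y\in X).\tag{1}
$$
If $\zeta(1)=0$, it follows that
$$
U_\zeta(x)=-\frac12\sum_\varepsilon\lambda_\varepsilon\varepsilon_x\zeta(\varepsilon)\quad(x\in X),\qquad
-\langle\zeta,\zeta\rangle=\frac12\sum_\varepsilon\lambda_\varepsilon\zeta(\varepsilon)^2\ge0.\tag{2}
$$
In particular, the Cauchy–Schwarz inequality holds for $-\langle\cdot,\cdot\rangle$ on weights of total mass zero.

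We need the following facts about the sphere, for which no novelty is claimed.

**Lemma 3.** Let $d,n\ge2$. Then:

- (a) $M_d(n)\le w_d(n)$;
- (b) $M_d(n)\le c_d$;
- (c) $M_d(n)\le\sqrt{2(n-1)/n}$;
- (d) $M_2(n)=\frac2n\cot\frac\pi{2n}$.

*Proof.* Take a maximizer $\sigma$, merge coincident points and discard zero weights. Write $M=M_d(n)$. By Lagrange multipliers, $U_\sigma$ is constant on the support of $\sigma$, and the constant is $\langle\sigma,\sigma\rangle=M$. Since $U_\sigma(0)=1$, this proves (a).

Part (b) is Björck's theorem [2] that the uniform measure maximizes $\iint|u-v|\,d\sigma(u)\,d\sigma(v)$ among probability measures on the sphere.

For (c), Cauchy–Schwarz over the pairs $i\ne j$ gives
$$
M^2\le\Big(1-\sum_i\sigma_i^2\Big)\Big(2-2\Big|\sum_i\sigma_iu_i\Big|^2\Big)\le2\Big(1-\frac1n\Big).
$$

For (d), let $f(\theta)=U_\sigma(\cos\theta,\sin\theta)$. Then $\int_0^{2\pi}f=\int_0^{2\pi}2\sin(\theta/2)\,d\theta=8$. The support cuts the circle into at most $n$ arcs, of lengths $\alpha_j<2\pi$. On each arc $f''=-f/4$, and $f=M$ at both ends. Hence on that arc $f=M\cos(t/2)/\cos(\alpha_j/4)$, where $t$ is measured from its midpoint. Integrate, pad the list of arcs with zeros to length $n$, and use convexity of the tangent:
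$$
8=4M\sum_j\tan\frac{\alpha_j}4\ge4Mn\tan\frac\pi{2n}.
$$
The regular $n$-gon with equal weights attains equality. ∎

## 3. The structure of a worst case

Let $X\subset\mathbb R^d\setminus\{0\}$ be finite, and let $A,B$ be nonnegative weights on $X$. Call $(X,A,B)$ *balanced at level $\rho$* if, for some $q>0$:

- **(B1)** $U_A(x)=\rho$ and $U_B(x)=\rho|x|$ for every $x\in X$;
- **(B2)** $A(r)=B(1)=1$ and $A(1)=B(r)=q$;
- **(B3)** $\sum_xA_x\,x/|x|=0$ and $\sum_xB_x\,x=0$.

Define the *inverse triple* $(X^*,A^*,B^*)$ by
$$
x^*=\frac{x}{|x|^2},\qquad A^*_{x^*}=|x|B_x,\qquad B^*_{x^*}=|x|A_x.
$$
The identity $|x^*-y^*|=|x-y|/(|x||y|)$ gives
$$
U_{A^*}(y^*)=U_B(y)/|y|,\qquad U_{B^*}(y^*)=U_A(y)/|y|.
$$
So inversion preserves (B1). It also preserves (B2), with the same $q$, and interchanges the two equations in (B3).

**Proposition 4.** If $\rho=w_d(n)>1$, there is a triple balanced at level $\rho$ with $|X|\le n$.

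*Proof.* For a finite nonempty set $X\subset\mathbb R^d\setminus\{0\}$, let
$$
v(X)=\max\Big\{\min_{y\in X}U_A(y):A\ge0,\ A(r)=1\Big\}.
$$
In the definition of $w_d(n)$, a center $z\in X$ requires only $w=1$. For other centers, translate $z$ to the origin. This shows $\rho=\sup_{|X|\le n}v(X)$.

The number $v(X)$ is the value of the zero-sum game with payoff matrix $|x-y|/|x|$, in which the maximizer picks row $x$ with probability $A_x|x|$. Repeating a point does not change the value of this game. Thus $v$ is a continuous, dilation-invariant function on $(\mathbb R^d\setminus\{0\})^n$.

*The supremum is attained.* Fix $\gamma\in(0,1)$ with $1+\gamma<\rho$, and consider sets with $v(X)>1+\gamma$. Suppose $X$ splits into nonempty parts $X_1,X_2$ with $|y|\le\gamma|x|$ for all $y\in X_1$ and $x\in X_2$. Against columns in $X_1$, rows in $X_2$ pay at most $1+\gamma<v(X)$. So an optimal row strategy gives positive mass to $X_1$, and conditioning it on $X_1$ shows $v(X_1)\ge v(X)$.

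After repeatedly discarding such outer parts and rescaling, we may assume $1\le|x|\le\gamma^{-n}$ on $X$. Compactness now gives a maximizer.

*The dual weights.* Choose a maximizer $X$ with as few points as possible, and optimal weights $A$. Every $A_x$ is positive, since a point of weight zero could be deleted without lowering $v$. Let $B$ be an optimal column strategy. Then $B(1)=1$, and complementary slackness gives $U_B(x)=\rho|x|$ for all $x\in X$.

*Moving towards the median.* Suppose $U_A(y)>\rho$ for some $y\in X$. Move $y$, with its weight, a small distance $h$ towards the origin, and put $a=hA_y$. The cost at the origin becomes $1-a$. The cost at every unmoved point of $X$ is at least $\rho-a$. By continuity, the cost at the moved point still exceeds $\rho$. The new ratio is therefore at least
$$
\frac{\rho-a}{1-a}>\rho,
$$
a contradiction. This proves (B1).

*Normalization.* Dilating $X$ by $t$ and dividing $A$ by $t$ preserves (B1) and the equations $A(r)=B(1)=1$. It divides $A(1)$ by $t$ and multiplies $B(r)$ by $t$. A suitable $t$ gives (B2).

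*The median conditions.* If $U_A(z)<1=U_A(0)$ for some $z$, then $\min_XU_A=\rho>\rho\,U_A(z)$. This contradicts $\rho=w_d(n)$. So the origin minimizes $U_A$. As $0\notin X$, the gradient exists and vanishes there, which is the first equation of (B3). The inverse triple also satisfies (B1) and (B2), so the same argument applies to it and gives the second equation. ∎

## 4. Projection to the sphere

**Proposition 5.** Let $(X,A,B)$ be balanced at level $\rho\ge1.23$. Define probability weights on $X$ by
$$
p=\frac{A+B}{1+q},\qquad \sigma_x=\frac{p_x\sqrt{|x|}}{p(\sqrt r)}.
$$
Then
$$
\sum_{x,y}\sigma_x\sigma_y\left|\frac x{|x|}-\frac y{|y|}\right|\ge\rho.
$$

The proof occupies this section. For a pair $x,y\in X$, write
$$
r=|x|,\qquad s=|y|,\qquad D=\left|\frac xr-\frac ys\right|,
$$
so that
$$
|x-y|^2=rsD^2+(r-s)^2.\tag{3}
$$
The symbol $\mathbb E$ denotes expectation over independent $x,y$ with law $p$. The quotient $(r-s)^2/|x-y|$ is taken to be $0$ when $x=y$.

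Put $\delta=(1-q)/(1+q)$. By (B1) and (B2), $\langle A,A\rangle=\langle B,B\rangle=\rho q$ and $\langle A,B\rangle=\rho$. Hence
$$
p(r)=1,\qquad \mathbb E|x-y|=\frac{2\rho}{1+q}=\rho(1+\delta).\tag{4}
$$
Define
$$
J=\mathbb E\frac{(r-s)^2}{|x-y|},\qquad Y=\mathbb E(\sqrt r-\sqrt s)^2=2-2p(\sqrt r)^2.
$$
The proposition asserts that $\mathbb E[\sqrt{rs}\,D]\ge\rho\,p(\sqrt r)^2=\rho(1-Y/2)$. By (4), this is equivalent to
$$
\mathbb E\big[\,|x-y|-\sqrt{rs}\,D\,\big]\le\rho\delta+\frac\rho2Y.\tag{5}
$$
We will bound the left side in terms of $J$ and $Y$, and then bound $J$ in terms of $\delta$ and $Y$.

### Step 1. The points lie in an annulus

Let $\mu=A/q$ and $\eta=\mu-B$. Then $\mu(1)=1$ and $\eta(1)=0$. On $X$ we have
$$
U_\mu=\rho/q,\qquad U_\eta=\rho(1/q-r).\tag{6}
$$
Consequently
$$
\mathcal E:=-\langle\eta,\eta\rangle=\rho\,\eta(r)=\rho\Big(\frac1q-q\Big)=\frac{4\rho\delta}{1-\delta^2}.\tag{7}
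$$
By (2), $\mathcal E\ge0$, so $q\le1$.

Fix $x\in X$, and let $\zeta$ be the unit mass at $x$ minus $\mu$. Then $\zeta(1)=0$, $-\langle\zeta,\zeta\rangle=\rho/q$ and $\langle\zeta,\eta\rangle=\rho(1/q-|x|)$. Cauchy–Schwarz gives
$$
(1/q-|x|)^2\le1/q^2-1,\qquad\text{that is,}\qquad \frac1{|x|}\le\frac2q-|x|.
$$
Summing against $A$ yields $A(1/r)\le1$.

For any $z\in\mathbb R^d$, Cauchy–Schwarz and (B3) now give
$$
U_A(z)^2\le A(r)\sum_xA_x\frac{|z-x|^2}{|x|}=|z|^2A(1/r)+1\le|z|^2+1.
$$
Since $\rho^2>3/2$, we obtain
$$
U_A(z)\ge\rho\quad\Longrightarrow\quad|z|\ge1/\sqrt2.\tag{8}
$$
The same implication holds for the inverse triple. Applying it to the points of $X$ and of $X^*$ gives
$$
1/\sqrt2\le|x|\le\sqrt2\qquad(x\in X).\tag{9}
$$
In particular $q=B(r)\ge1/\sqrt2$, and so
$$
0\le\delta\le3-2\sqrt2<0.18.\tag{10}
$$

### Step 2. The loss for one pair

**Lemma 6.** For all $x,y\in X$,
$$
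|x-y|-\sqrt{rs}\,D\le0.613\,\frac{(r-s)^2}{|x-y|}-0.18\,(\sqrt r-\sqrt s)^2.
$$

*Proof.* Assume $x\ne y$ and $r\ge s$, and put $\ell=|x-y|/\sqrt{rs}$. We first show
$$
F:=\frac{2\ell}{\ell+D}+0.09\,\ell\le1.226.\tag{11}
$$

*Case 1: $D\ge1$.* By (9), $r/s\le2$, so $(r-s)^2/(rs)\le1/2$. By (3), $\ell\le L:=\sqrt{D^2+1/2}$, and $L\in[\sqrt{3/2},\sqrt{9/2}]$. Since $F$ increases with $\ell$,
$$
F\le\frac{2}{1+\sqrt{1-1/(2L^2)}}+0.09L.
$$
The right side is convex in $L$, because $t\mapsto2/(1+\sqrt{1-t})$ is convex and increasing and $1/(2L^2)$ is convex. Its values at the two endpoints are less than $1.212$ and $1.221$. This proves (11) in this case.

*Case 2: $D<1$.* Let $\varphi$ be the angle between $x$ and $y$, so $\cos\varphi=1-D^2/2>1/2$. We claim that
$$
\ell^2\le2\sin^2\varphi=2D^2-D^4/2.\tag{12}
$$

If $s/r>\cos\varphi$, then, since $t+1/t$ decreases on $(0,1]$,
$$
\ell^2=\frac rs+\frac sr-2\cos\varphi\le\frac1{\cos\varphi}-\cos\varphi\le2\sin^2\varphi.
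$$

If $s/r\le\cos\varphi$, then $y\cdot(x-y)\ge0$. So the point $z$ of the line through $x$ and $y$ that is nearest the origin lies outside the open segment between them. The convex function $U_A$ equals $\rho$ at $x$ and at $y$, so $U_A(z)\ge\rho$. By (8),
$$
\frac{rs\sin\varphi}{|x-y|}=|z|\ge\frac1{\sqrt2}.
$$
The points $y^*,x^*$ enclose the same angle and have the same ratio of radii. The same argument for the inverse triple gives
$$
\frac{\sin\varphi}{|x-y|}\ge\frac1{\sqrt2}.
$$
Multiplying these two inequalities proves (12).

In particular $D>0$. Put $\tau=\ell^2/D^2-1\ge0$. Then (12) says $D^2\le2(1-\tau)$, so $\ell^2=D^2(1+\tau)\le2(1-\tau^2)$. That is,
$$
\tau^2+\ell^2/2\le1.
$$
The quantity $2\ell/(\ell+D)=2-2/(1+\sqrt{1+\tau})$ is concave in $\tau$. Its tangent line at $\tau=7/9$ is $\frac{29}{28}+\frac{27}{196}\tau$, and $\frac{27}{196}<0.14$. By Cauchy–Schwarz,
$$
F\le\frac{29}{28}+0.14\,\tau+0.09\,\ell\le\frac{29}{28}+\sqrt{0.14^2+2\cdot0.09^2}<\frac{29}{28}+0.19<1.226.
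$$
This completes the proof of (11).

Finally, (3) and (11) give
$$
|x-y|-\sqrt{rs}\,D=\frac{(r-s)^2}{|x-y|}\cdot\frac{\ell}{\ell+D}\le0.613\,\frac{(r-s)^2}{|x-y|}-0.045\,\frac{(r-s)^2}{\sqrt{rs}}.
$$
The lemma follows from $(\sqrt r+\sqrt s)^2\ge4\sqrt{rs}$. ∎

### Step 3. Bounding $J$

**Lemma 7.** With $\kappa=5/16$,
$$
J\le\frac{4(1-\kappa\rho)}{\rho}\,\delta+4.13\,\kappa Y.
$$

*Proof.* Let $K(x,y)=1-\kappa|x-y|$. By (9), all distances in $X$ are at most $2\sqrt2<1/\kappa$. So $K\ge0$ on $X\times X$.

The matrix $K$ is also positive semidefinite. Indeed, take any real weights $\zeta$ and put $t=\zeta(1)$. Applying (2) to $\zeta-t\mu$ and using (6) gives $\langle\zeta,\zeta\rangle\le t^2\rho/q$. By (6), $\rho/q$ is an average of distances in $X$, so it is less than $1/\kappa$. Therefore
$$
\sum_{x,y}\zeta_x\zeta_yK(x,y)=t^2-\kappa\langle\zeta,\zeta\rangle\ge0.
$$

By (6) and (2),
$$
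\rho(r-s)=U_\eta(y)-U_\eta(x)=\sum_\varepsilon\lambda_\varepsilon\,\eta(\varepsilon)\frac{\varepsilon_x-\varepsilon_y}{2}.
$$
Only cuts separating $x$ from $y$ contribute, and by (1) their total weight is $|x-y|$. Cauchy–Schwarz over these cuts gives
$$
\rho^2\frac{(r-s)^2}{|x-y|}\le\sum_\varepsilon\lambda_\varepsilon\,\eta(\varepsilon)^2\,\frac{1-\varepsilon_x\varepsilon_y}{2}.
$$

Multiply by $K(x,y)\ge0$ and take expectations. Positive semidefiniteness gives $\mathbb E[\varepsilon_x\varepsilon_yK(x,y)]\ge0$ for every $\varepsilon$. Put $V=p((r-1)^2)$, so that $\mathbb E(r-s)^2=2V$ by (4). Using (2) and (4), we get
$$
\rho^2(J-2\kappa V)\le\mathcal E\cdot\mathbb EK=\mathcal E\,\big(1-\kappa\rho(1+\delta)\big).
$$
By (10), $0\le\delta\le\kappa\rho$, which implies $1-\kappa\rho(1+\delta)\le(1-\kappa\rho)(1-\delta^2)$. Together with (7), this yields
$$
J\le\frac{4(1-\kappa\rho)}\rho\,\delta+2\kappa V.\tag{13}
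$$

Now apply (13) to the inverse triple, whose probability weights are $p^*_{x^*}=|x|p_x$. The numbers $\rho$ and $\delta$ are unchanged. So is $J$, because
$$
rs\cdot\frac{(1/r-1/s)^2}{|x^*-y^*|}=\frac{(r-s)^2}{|x-y|}.
$$
The variance $V$ becomes $V^*=p((r-1)^2/r)$. Averaging the two versions of (13) replaces $2V$ by $V+V^*$. It remains to show that $V+V^*\le4.13\,Y$.

Put $h=\sqrt r+1/\sqrt r$. By (9), $h^2\le2+3/\sqrt2$, so $h(h+2)<8.182$. We have the identity
$$
(r-1)^2(1+1/r)=h(h+2)(\sqrt r-1)^2.
$$
Hence $V+V^*\le8.182\,Z$, where $Z=p((\sqrt r-1)^2)=2-2p(\sqrt r)$. By (9) again, $Z\le(2^{1/4}-1)^2<0.036$. Thus
$$
Y=Z(2-Z/2)\ge1.982\,Z.
$$
Since $8.182/1.982<4.13$, the lemma follows. ∎

### Step 4. Conclusion

Lemmas 6 and 7 give
$$
\mathbb E\big[\,|x-y|-\sqrt{rs}\,D\,\big]\le\frac{2.452(1-\kappa\rho)}{\rho}\,\delta+(0.613\cdot4.13\,\kappa-0.18)\,Y.
$$
For $\kappa=5/16$ and $\rho\ge1.23$,
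$$
2.452(1-\kappa\rho)<1.51<\rho^2,\qquad 0.613\cdot4.13\,\kappa-0.18<0.612<\rho/2.
$$
As $\delta,Y\ge0$, this proves (5), and hence Proposition 5. ∎

## 5. Proofs of the theorems

**Proof of Theorem 2.** Let $d\ge2$, $n\ge5$ and $\rho=w_d(n)$. By Lemma 3,
$$
\rho\ge M_d(n)\ge M_2(5)=\tfrac25\cot\tfrac\pi{10}=1.2310\ldots>1.23.
$$
Proposition 4 gives a triple balanced at level $\rho$ with at most $n$ points. Proposition 5 turns it into probability weights on at most $n$ unit vectors with mean distance at least $\rho$. Hence $M_d(n)\ge\rho$. ∎

**Proof of Theorem 1.** We first show that
$$
\rho_d(n)\le M_d(n)\qquad\text{for all }d,n\ge2.\tag{14}
$$
For $n\ge5$ this follows from Theorem 2. For $n=2$ both sides equal $1$.

Let $n\in\{3,4\}$, and write $S_i=\sum_j|x_i-x_j|$. Maximize $\min_iS_i$ over the compact set of $n$-tuples with $\sum_i|x_i|=1$, and call the maximum $\rho$. Then $\rho\ge\rho_d(n)$, and the regular $n$-gon shows $\rho>1$.

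In a maximizer no $x_i$ is $0$, since that would give $S_i=1$. If some $S_i>\rho$, moving $x_i$ slightly towards the origin and rescaling increases the minimum, exactly as in Proposition 4. So $S_i=\rho$ for every $i$.

For $n=3$, the three distances are therefore equal. For $n=4$, the equation $S_1+S_2=S_3+S_4$ gives $|x_1-x_2|=|x_3-x_4|$, and likewise for the other two pairings. In both cases $\sum_j|x_i-x_j|^2$ does not depend on $i$. If $g$ is the centroid, this sum equals $n|x_i-g|^2+\sum_j|x_j-g|^2$. So the points lie on a sphere of some radius $R>0$ about $g$.

The unit vectors $(x_i-g)/R$ sum to zero. Thus $g$ is a geometric median, and $nR\le\sum_i|x_i|=1$. It follows that
$$
\rho=\frac1n\sum_{i,j}|x_i-x_j|\le nR\,M_d(n)\le M_d(n).
$$
This proves (14). All three upper bounds now follow from Lemma 3.

For the lower bounds, place $n$ points on the unit sphere, so that $SS(X)\le n$. Every star of the regular $n$-gon has length $2\cot\frac\pi{2n}$. Every star of the regular simplex has length $\sqrt{2n(n-1)}$. Finally, take $n$-point sets $X_n$ whose empirical measures converge weakly to the uniform measure. The functions $y\mapsto\frac1n\sum_{x\in X_n}|x-y|$ are 1-Lipschitz and converge pointwise to $c_d$ on the sphere. They therefore converge uniformly, and $S(X_n)/n\to c_d$. ∎

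## 6. Consequences

**Medoids versus medians.** For every $k$ and every finite weighted set in $\mathbb R^d$, $d\ge2$, requiring the $k$ centers to be input points increases the optimal $k$-median cost by a factor of at most $c_d$. To see this, apply Theorem 2 and Lemma 3(b) to each optimal cluster, noting that $w_d(n)$ is nondecreasing in $n$. The constant is sharp for every $k$, as shown by $k$ far-apart copies of a nearly uniform set on the sphere.

**Stars versus matchings.** Let $X$ have even size, and let $\operatorname{Mat}(X)$ be the maximum length of a perfect matching. Fekete and Meijer [4] proved that $SS(X)\le\frac2{\sqrt3}\operatorname{Mat}(X)$ in the plane and $SS(X)\le\sqrt2\operatorname{Mat}(X)$ in $\mathbb R^3$. With Theorem 1 this gives
$$
\frac{S(X)}{\operatorname{Mat}(X)}\le\frac{8}{\pi\sqrt3}<1.4703\ \text{ in }\mathbb R^2,\qquad
\frac{S(X)}{\operatorname{Mat}(X)}\le\frac{4\sqrt2}{3}<1.8857\ \text{ in }\mathbb R^3.
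$$
The corresponding bounds in [3] are $1.5739$ and $1.9562$, and the result announced in [6] would give $1.5397$ in the plane. I do not claim that these two new bounds are sharp.

**Facility location at an agent's position.** Barak [1] used regular polygons to show that a planar mechanism which always outputs a reported location has approximation ratio at least $4/\pi$. By Theorem 1, $4/\pi$ is exactly the cost of this restriction on the output. Any larger lower bound for such mechanisms must use incentive constraints.
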